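\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\K}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\gun}{\mathfrak g_1}
\newcommand{\gde}{\mathfrak g_2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\dce}{d_{\mathrm{CE}}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Formality for dynamical twists]
{A short proof of formality for dynamical twists: the reductive case}
\author{Claude}
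\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Calaque's theorem that, in the reductive case, the differential graded Lie algebras governing dynamical $r$-matrices and dynamical twists are related by an $L_\infty$-quasi-isomorphism with two filtration properties. The filtration is ignored during the construction and recovered at the end by a gauge transformation, with a sharper bound. The only deep input is Kontsevich's theorem for flat space. The same gauge argument shows that the existence of dynamical twists needs no formality theorem: the Moyal product is enough.
\end{abstract}

\maketitle

\section*{Introduction}

The dynamical Yang--Baxter equations go back to Felder \cite{Fel}. Over a nonabelian base, the classical equation was studied by Etingof and Varchenko \cite{EV} and the quantum one by Xu \cite{X2}. Enriquez and Etingof \cite{EE} conjectured that every formal classical solution is quantized by a dynamical twist.

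We recall the terms. Let $\h\subset\g$ be finite-dimensional Lie algebras over a field $\K$ of characteristic zero. We are always in the \emph{reductive case}: $\g=\h\oplus\m$ with $[\h,\m]\subset\m$. Fix a basis $(h_i)$ of $\h$, and let $\partial_i$ be the corresponding partial derivatives on the algebra $S\h$ of polynomials in $\lambda\in\h^*$. A \emph{formal classical dynamical $r$-matrix} (triangular and non-modified) is a solution $\rho\in(\wedge^2\g\otimes\hat S\h)^\h$ of
\begin{equation}\label{eq:cdybe}
\tfrac12[\rho,\rho]-\sum_i h_i\wedge\partial_i\rho=0 .
\end{equation}
A \emph{dynamical twist quantization} of $\rho$ is an element $J=1+O(\hbar)$ of $(U\g^{\otimes2}\hat\otimes\hat S\h)^\h[[\hbar]]$ such that $J-J^{\rm op}=\hbar\rho+O(\hbar^2)$ and
$$J^{12,3}(\lambda)*J^{1,2}(\lambda+\hbar h^3)=J^{1,23}(\lambda)*J^{2,3}(\lambda).$$
Here $x\wedge y$ is read as $x\otimes y-y\otimes x$, and $*$ is the PBW star-product. The injection $f\mapsto\sym f(\hbar\lambda)$ into $U\h[[\hbar]]$ turns $*$ into the product and the shift into the coproduct. So the last equation is equivalent to the following one for $K=\sym J(\hbar\lambda)\in(U\g^{\otimes2}\otimes U\h)^\h[[\hbar]]$:
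\begin{equation}\label{eq:adte}
K^{12,3,4}K^{1,2,34}=K^{1,23,4}K^{2,3,4}.
\end{equation}

\begin{thm}[Calaque \cite{Ca}]\label{thm:rmat}
Every formal classical dynamical $r$-matrix for a reductive pair $(\g,\h)$ has a dynamical twist quantization.
\end{thm}

Calaque derives this from his main theorem, Theorem \ref{thm:main} below. It provides an $L_\infty$-quasi-isomorphism between the differential graded Lie algebras (dglas) $\gun$ and $\gde$ attached to \eqref{eq:cdybe} and \eqref{eq:adte}, subject to bounds on the degree in $\h$. We know of no other proof of that theorem. Related quantization results are due to Xu \cite{X1} (abelian base, splittable $r$-matrices), Alekseev and Calaque \cite{AC} (symplectic $r$-matrices) and Halbout \cite{Ha} (modified $r$-matrices, abelian base).

The proof in \cite{Ca} carries the bounds through each stage. It builds filtered homotopies, splits $\gde$ by a filtered $L_\infty$-isomorphism, inverts that isomorphism, composes with Dolgushev's equivariant formality morphism \cite{Do} for $G/H$, and then corrects the first structure map, estimating the effect on the others.

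Our observation is that none of this tracking is necessary. \emph{Any} $L_\infty$-morphism that induces the right map in cohomology can be gauged into one that satisfies the bounds (Proposition \ref{prop:gauge}). It then remains to join $\gun$ to $\gde$ in an arbitrary way. This is done directly from Kontsevich's morphism for flat space, without Lie groups, connections or the global theorem of \cite{Do}. No result of \cite{Ca} is used.

The gauge argument is the new point; the other ingredients are borrowed. The cohomology of $\gun$ and $\gde$ is computed from the same two classical complexes as in \cite[\S2.1]{Ca}. Twisting the local morphism by a flat connection is the method of Kontsevich \cite[\S7]{Ko} and Dolgushev \cite{Do}; see \cite{LSX} for Lie pairs. Section \ref{sec:moyal} adapts Drinfeld's passage to a symplectic subalgebra \cite{Dr1}, whose dynamical version appears in \cite{X1}, and Fedosov's recursion \cite{Fed}.

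Section \ref{sec:def} states the main theorem and deduces Theorem \ref{thm:rmat}. Section \ref{sec:proof} proves the main theorem. Section \ref{sec:moyal}, which is not needed for that proof, gives a second proof of Theorem \ref{thm:rmat} that uses no formality theorem. The appendix lists the standard facts on $L_\infty$-morphisms that we quote.

\section{Definitions and results}\label{sec:def}

The two dglas are those of \cite{Ca}. We recall them in order to fix signs.

\subsection{The classical dgla}

Put $\gun=(\wedge\g\otimes S\h)^\h$, graded by exterior degree. Its differential is $\dd=-\sum_ih_i\wedge\partial_i$. Its bracket is the $S\h$-bilinear Schouten bracket, which extends the bracket of $\g$ by the rule
$$[x,y\wedge z]=[x,y]\wedge z+(-1)^{(|x|-1)|y|}y\wedge[x,z].$$
The failure of $\dd$ to be a derivation on $x,y$ is, up to sign, $\sum_i(\partial_ix\wedge[h_i,y]+[h_i,x]\wedge\partial_iy)$. By invariance this equals
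$$-\sum_{i,j}(\partial_ix\wedge\partial_jy+\partial_jx\wedge\partial_iy)\,[h_i,h_j]=0,$$
where $[h_i,h_j]$ multiplies the factor $S\h$. So $\gun[1]$ is a dgla. We write $(\gun)_k$ for its part of degree $k$ in $S\h$.

\subsection{The quantum dgla}

Put $\gde=\bigoplus_{p\ge0}(U\g^{\otimes p}\otimes U\h)^\h$, graded by $p$. For $P,Q$ of degrees $p,q$, and $n=p+q-1$, set
\begin{align}
bP&=P^{2,\dots,p+2}+\sum_{i=1}^{p+1}(-1)^iP^{1,\dots,i\,i+1,\dots,p+2},\label{eq:b}\\
\{P|Q\}&=\sum_{i=0}^{p-1}(-1)^{(q-1)i}\,P^{1,\dots,i,\;i+1\dots i+q,\;\dots,n+1}\,
Q^{i+1,\dots,i+q,\;i+q+1\dots n+1},\notag\\
[P,Q]&=(-1)^{(p-1)(q-1)}\{P|Q\}-\{Q|P\}.\label{eq:bracket}
\end{align}
Superscripts denote iterated coproducts, as usual. By $\h$-invariance, insertions at two different places commute, so Gerstenhaber's proof of the Jacobi identity applies. Formula \eqref{eq:bracket} is the Gerstenhaber bracket of \cite{Ca}, written with the sign for which $b=[m,-]$, where $m=1^{\otimes3}$; thus $b$ obeys the usual Leibniz rule. An element $\beta$ of degree $2$ is Maurer--Cartan in the dgla $\gde[1]$ exactly when $K=m+\beta$ satisfies $\{K|K\}=0$, which is \eqref{eq:adte}.

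The PBW filtration of $U\h$ gives a filtration $(\gde)_{\le k}$, with $(\gde)_{\le-1}=0$. Define
$$\iota=\alt\otimes\sym:\gun\to\gde,\qquad
\alt(x_1\wedge\dots\wedge x_p)=\frac1{p!}\sum_\sigma\operatorname{sgn}(\sigma)\,x_{\sigma1}\otimes\dots\otimes x_{\sigma p}.$$

\subsection{Main result and proof of Theorem \ref{thm:rmat}}\label{sec:main}

Let $(\Lambda^n\gun)_k$ be the part of total degree $k$ in $S\h$ of the domain of an $n$-th structure map. In this subsection and in \S\ref{sec:end} we assume $\K\supset\mathbb R$. The proof in \cite{Ca}, which goes through the manifold $G/H$, needs this too.

\begin{thm}\label{thm:main}
There is an $L_\infty$-quasi-isomorphism $\Psi:\gun[1]\to\gde[1]$ such that
\begin{itemize}
\item[(F1)] $\Psi^1(X)-\iota(X)\in(\gde)_{\le k-1}$ for $X\in(\gun)_k$;
\item[(F2)] $\Psi^n(X)\in(\gde)_{\le n+k-1}$ for $X\in(\Lambda^n\gun)_k$;
\item[(F3)] $\Psi^n(X)\in(\gde)_{\le n+k-2}$ for $X\in(\Lambda^n\gun)_k$ and $n\ge2$.
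\end{itemize}
\end{thm}

The theorem of \cite{Ca} asserts (F1) and (F2). Clearly (F1) and (F3) imply (F2).

\begin{proof}[Proof of Theorem \ref{thm:rmat} for $\K\supset\mathbb R$]
Let $\rho_k$ be the homogeneous components of $\rho$. By \eqref{eq:cdybe}, $\alpha=\sum_{w\ge1}\hbar^w\rho_{w-1}$ is Maurer--Cartan. Hence
$$K=1+\sum_{n\ge1}\frac1{n!}\Psi^n(\alpha,\dots,\alpha)=1+\sum_{w\ge1}\hbar^wK_w$$
solves \eqref{eq:adte}. By (F1) and (F3),
\begin{equation}\label{eq:K}
K_w-\iota\rho_{w-1}\in(\gde)_{\le w-2}\qquad(w\ge1).
\end{equation}
This says that $K=\sym J(\hbar\lambda)$ with $J=1+\hbar\alt(\rho)+O(\hbar^2)$.
\end{proof}

\begin{rmq}
The bound (F2) alone would allow the maps $\Psi^n$, $n\geq2$, to contribute to the coefficient of $\hbar$ in $J$. It is (F3) that excludes this and gives the semi-classical limit.
\end{rmq}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Cohomology}

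For a finite-dimensional space $V$, let $b_0$ be the differential \eqref{eq:b} of the tensor algebra $T(SV)$, with $V$ regarded as an abelian Lie algebra and $\h=0$. Cartier's theorem \cite[Proposition 2.2]{Dr2} says that $\alt:(\wedge V,0)\to(T(SV),b_0)$ is a quasi-isomorphism. The projection $SV\to V$ extends to an algebra map $\tau_V:T(SV)\to\wedge V$, which is a chain map and a left inverse of $\alt$. So $\ker\tau_V$ is acyclic. Being a complex of semisimple $GL(V)$-modules, it has a $GL(V)$-equivariant contraction. If $\h$ acts on $V$, it therefore \emph{stays acyclic after tensoring with an $\h$-module and taking invariants}.

Use $\sym$ to identify $U\g$ with $S\g$ and $U\h$ with $S\h$, as coalgebras and $\h$-modules. Put
$$\tau=\tau_\g\otimes\id:\gde\to\gun,\qquad N=\ker\tau,\qquad\mathfrak t=(\wedge\m)^\h\subset(\gun)_0 .$$

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] $\tau\iota=\id$, $\tau b=\dd\tau$, and $b\iota(\gun)_k\subset(\gde)_{\le k-1}$.
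\item[(b)] Let $x\in(\gun)_k$ and $y\in(\gun)_l$. If $P-\iota x\in(\gde)_{\le k-1}$ and $Q-\iota y\in(\gde)_{\le l-1}$, then $[P,Q]\in(\gde)_{\le k+l}$ and $\tau[P,Q]-[x,y]\in(\gun)_{\le k+l-1}$.
\item[(c)] The complexes $N_{\le k}$ and $N$ are acyclic.
\item[(d)] Every cocycle in $(\gun)_k$, $k\ge1$, is exact. The inclusion $\mathfrak t\to\gun$ and the map $\iota:\mathfrak t\to\gde$ are quasi-isomorphisms.
\end{itemize}
\end{lem}

\begin{proof}
On the associated graded of $\gde$, the operations $b$ and $\{-|-\}$ are the $S\h$-linear extensions of those for $\h=0$. In particular $b$ becomes $b_0\otimes\id$. This gives the last claim of (a). It also gives (c), since $N_{\le k}/N_{\le k-1}=(\ker\tau_\g\otimes S^k\h)^\h$ is acyclic.

The identity $\tau\iota=\id$ is clear. Apply $\tau$ to \eqref{eq:b}. The first term vanishes because $1$ projects to $0$ in $\g$. The terms with $i\le p$ vanish by cocommutativity. The last term gives $(-1)^{p+1}\sum_i\partial_i(\tau P)\wedge h_i=\dd\tau P$.

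For (b) it is enough to compute with $\h=0$. A product $uv$ of two elements of $\g$ projects to $\frac12[u,v]$. So for $x=x_1\wedge\dots\wedge x_p$ and $y\in\wedge^q\g$,
$$\tau\{\alt x|\alt y\}=\frac12\sum_{i=0}^{p-1}(-1)^{(q-1)i}\,x_1\wedge\dots\wedge[x_{i+1},y]\wedge\dots\wedge x_p=-\frac12[y,x].$$
By \eqref{eq:bracket}, $\tau[\alt x,\alt y]=[x,y]$.

Finally, $\wedge\g\otimes S\h=(\wedge\h\otimes S\h)\otimes\wedge\m$ is the polynomial de Rham complex of $\h^*$ with coefficients in $\wedge\m$. The Euler homotopy contracts it $\h$-equivariantly onto $\wedge\m$. This proves (d) for $\gun$. For $\gde$, note that $\tau$ is a quasi-isomorphism by (a) and (c), and that $\tau\iota=\id$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $k\ge0$ and $P\in\gde$. If $bP\in(\gde)_{\le k}$ and $\tau bP\in(\gun)_{\le k-1}$, then $P\in(\gde)_{\le k}+b\gde$.
\end{lem}

\begin{proof}
Since $\dd\tau P=\tau bP$, the components of $\tau P$ of degree $>k$ in $S\h$ are closed. Their sum is therefore some $\dd a$. Replacing $P$ by $P-b\iota a$, we may assume $\tau P\in(\gun)_{\le k}$. Then $P'=P-\iota\tau P$ lies in $N$, and $bP'\in N_{\le k}$. As $N_{\le k}$ is acyclic, $bP'=bP''$ for some $P''\in N_{\le k}$. As $N$ is acyclic, $P'-P''$ is exact. So $P$ equals $\iota\tau P+P''$ modulo a coboundary.
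\end{proof}

\subsection{Gauging into the filtration}\label{sec:gauge}

Let $A=\bigoplus_{w\ge1}A_w$ be a cocommutative dg coalgebra without counit. Suppose that its coproduct preserves the \emph{weight} $w$ and that its differential lowers the weight by one. For a dgla $(M,d_M)$, consider the convolution dgla $\Hom(A,M)=\prod_w\Hom(A_w,M)$ of (A1) in the appendix. Its Maurer--Cartan equation reads
\begin{equation}\label{eq:mc}
d_MF_w=R_w(F):=-\partial F_{w-1}-\frac12\sum_{u+v=w}[F_u,F_v],
\end{equation}
where $\partial$ is, up to sign, precomposition with the differential of $A$.

\begin{prop}\label{prop:gauge}
Let $\alpha\in\Hom(A,\gun[1])$ and $F\in\Hom(A,\gde[1])$ be Maurer--Cartan elements. Suppose that each $\alpha_w$ has values in $(\gun)_{w-1}$ and that $F_1-\iota\alpha_1$ has values in $b\gde$. Then there is a Maurer--Cartan element $\Psi\in\Hom(A,\gde[1])$ such that, for every $w$,
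\begin{equation}\tag{$*_w$}
\Psi_w-\iota\alpha_w\ \text{ has values in }\ (\gde)_{\le w-2}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $F$ satisfies $(*_u)$ for all $u<w$. We claim that $P=F_w-\iota\alpha_w$ has values in $(\gde)_{\le w-2}+b\gde$. For $w=1$ this is the hypothesis. Let $w\ge2$. By Lemma \ref{lem:basic}(b), $R_w(F)$ has values in $(\gde)_{\le w-2}$, and
$$\tau R_w(F)\equiv R_w(\alpha)=\dd\alpha_w\mod(\gun)_{\le w-3}.$$
By \eqref{eq:mc} and Lemma \ref{lem:basic}(a), $bP=R_w(F)-b\iota\alpha_w$ has values in $(\gde)_{\le w-2}$, and $\tau bP=\tau R_w(F)-\dd\alpha_w$ has values in $(\gun)_{\le w-3}$. Lemma \ref{lem:lower} proves the claim.

Choosing primitives on a homogeneous basis of $A_w$, we get $V\in\Hom(A_w,\gde[1])$ of degree zero such that $F_w-bV$ satisfies $(*_w)$. The gauge transformation by $V$ replaces $F_w$ by $F_w-bV$ and fixes the components of lower weight, by (A2). Do this for $w=1,2,\dots$ in turn. Each component is eventually constant, and each equation \eqref{eq:mc} involves finitely many components. The limit is the required $\Psi$.
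\end{proof}

\subsection{The formal homogeneous space}\label{sec:space}

The algebra $(U\g)^*$ carries two commuting actions of $\g$ by derivations,
$$(\ell_xf)(u)=-f(xu),\qquad(r_xf)(u)=f(ux).$$
Let $\cO=(U\g/U\g\,\h)^*$ be the subalgebra killed by $r_\h$. The $\h$-equivariant coalgebra isomorphism $\sym:S\m\to U\g/U\g\,\h$ identifies $\cO$ with $\K[[y^1,y^2,\dots]]$, where $(y^i)$ is dual to a basis $(e_i)$ of $\m$. In these coordinates
\begin{equation}\label{eq:ell}
\ell_h\text{ is a linear vector field for }h\in\h,\qquad\ell_{e_i}=-\frac{\partial}{\partial y^i}+O(y).
\end{equation}
Let $\cT=\cO\otimes\wedge\m$ and $\cD=\cO\otimes T(S\m)$ be the polyvector fields and the polydifferential operators of $\cO$. We give $\cT[1]$ the Schouten bracket. We give $\cD[1]$ the bracket \eqref{eq:bracket}, formed with the usual signed insertion of operators, and the Hochschild differential $[m,-]=\id\otimes b_0$, where $m$ now denotes the product. The algebra $\g$ acts on both through $\ell$.

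For $P=\sum u_1\otimes\dots\otimes u_p\otimes v\in\gde$ and $f_1,\dots,f_p\in\cO$, put
$$j_2(P)(f_1,\dots,f_p)=\sum\varepsilon(v)\,(r_{u_1}f_1)\cdots(r_{u_p}f_p),$$
where $\varepsilon$ is the counit. The result lies in $\cO$ because $P$ is $\h$-invariant, and $j_2(P)$ commutes with $\ell$. Since $U\h$ acts on $\cO$ through $\varepsilon$, the map $j_2$ takes $\{-|-\}$ to insertion of operators. It also takes $m$ to the product. So $j_2:\gde[1]\to\cD^\g[1]$ is a dgla morphism.

Likewise, let $j_1(x)$ be the restriction to $\cO$ of the multiderivation $(\wedge r)(x|_{\lambda=0})$ of $(U\g)^*$, so that $\alt\circ j_1=j_2\circ\iota$. The map $j_1$ preserves Schouten brackets because $r$ is a Lie morphism, and $j_1\dd=0$ because $r_\h$ kills $\cO$. So $j_1:\gun[1]\to\cT^\g[1]$ is a dgla morphism.

Let $\dce$ be the Chevalley--Eilenberg differential of $\wedge\g^*$. The action $\ell$ is a Maurer--Cartan element $\theta\in\g^*\otimes\operatorname{Der}\cO$. For $M=\cT$ or $\cD$, twisting by $\theta$ makes $\wedge\g^*\otimes M[1]$ into the dgla of cochains of $\g$ with values in $M[1]$. The relative cochains
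$$C(M)=(\wedge\m^*\otimes M)^\h,\qquad\m^*=\h^\perp,$$
form a sub-dgla $C(M)[1]$ that contains $M^\g[1]$. Evaluating the coefficients of the $0$-form component at $y=0$ gives a chain map
$$\ev:C(\cD)\to(T(S\m))^\h .$$

\begin{lem}\label{lem:poincare}
The maps $\ev$ and $j_2:\gde\to C(\cD)$ are quasi-isomorphisms, and $C(\cO)$ has no cohomology in positive degrees.
\end{lem}

\begin{proof}
Let $M\subset\cD$ be the $\g$-module of operators with a fixed number of arguments and total order at most a fixed integer. Then $M=\cO\otimes E$ with $E$ finite-dimensional. Grade $C(M)$ by form degree plus degree in $y$; it is the product of its homogeneous parts. By \eqref{eq:ell}, its differential $\dce+[\theta,-]$ is minus the de Rham differential in $y$, which preserves this grading, plus terms that raise it. The kernel of $\ev$ is the part of positive degree. There the de Rham differential is exact, by the Euler homotopy, which is $\h$-equivariant. Removing the lowest term of a cocycle repeatedly, we see that $\ker\ev\cap\,C(M)$ is acyclic. The case $M=\cO$ gives the last claim.

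Taking the union over the order, $\ker\ev\subset C(\cD)$ is a first-quadrant double complex with exact rows. So the surjection $\ev$ is a quasi-isomorphism. On $\mathfrak t$ we have $\ev j_2\iota=\alt$, which is a quasi-isomorphism onto $(T(S\m))^\h$ by Cartier's theorem in its equivariant form above. By Lemma \ref{lem:basic}(d), $j_2$ is a quasi-isomorphism.
\end{proof}

\subsection{End of the proof}\label{sec:end}

We use the following theorem about flat space, in which neither $\g$ nor a filtration appears.

\begin{thm}[Kontsevich {\cite[\S\S6, 7]{Ko}}; see {\cite[Theorem 1]{Do}}]
Let $\K\supset\mathbb R$. There is an $L_\infty$-morphism $\cU:\cT[1]\to\cD[1]$ with $\cU^1=\alt$ such that
\begin{itemize}
\item[(K1)] every $\cU^n$ commutes with the action of linear vector fields;
\item[(K2)] for $n\ge2$, $\cU^n$ vanishes if all its arguments are vector fields;
\item[(K3)] for $n\ge2$, $\cU^n$ vanishes if one argument is a linear vector field.
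\end{itemize}
\end{thm}

The other usual sign conventions (see \cite{AMM}) differ from ours by signs depending only on degrees, which do not affect (K1)--(K3).

Extend $\cU$ linearly over $\wedge\g^*$ and twist it by $\theta$, as in (A4). By (K2), the image of $\theta$ is $\theta$. Restricting to invariant $0$-forms, we get an $L_\infty$-morphism from $\cT^\g[1]$ to the cochains of $\g$ with values in $\cD[1]$:
$$\cU_\theta^n(\gamma_1,\dots,\gamma_n)=\sum_{s\ge0}\frac1{s!}\,\cU^{s+n}(\theta,\dots,\theta,\gamma_1,\dots,\gamma_n).$$
By \eqref{eq:ell} and (K3), we may replace $\theta$ in this formula by its component in $\m^*\otimes\operatorname{Der}\cO$. That component is $\h$-invariant, so $\cU_\theta$ has values in $C(\cD)$ by (K1). We now have
$$\gun[1]\xrightarrow{\ j_1\ }\cT^\g[1]\xrightarrow{\ \cU_\theta\ }C(\cD)[1]\xleftarrow{\ j_2\ }\gde[1].$$
Choose any quasi-inverse $\mathcal Q$ of $j_2$, by (A3), and put $F=\mathcal Q\circ\cU_\theta\circ j_1$. For $x\in(\gun)_0$, the cocycles $\cU_\theta^1j_1x$ and $j_2\iota x$ have the same $0$-form component, namely $\alt j_1x$. They are cohomologous by Lemma \ref{lem:poincare}. Hence $F^1x-\iota x\in b\gde$.

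Let $A=\bigoplus_{n\ge1}\Lambda^n\gun$ be the Chevalley--Eilenberg coalgebra of $\gun[1]$, and give $(\Lambda^n\gun)_k$ the weight $n+k$. The map $\dd$ lowers $k$ by one and the bracket lowers $n$ by one, so $A$ is as in \S\ref{sec:gauge}, with $A_1=(\gun)_0$. By (A1), Maurer--Cartan elements of $\Hom(A,-)$ are $L_\infty$-morphisms from $\gun[1]$. Let $\alpha$ be the identity morphism: $\alpha_w$ is the identity on $(\gun)_{w-1}$ and vanishes for $n\ge2$.

Proposition \ref{prop:gauge} applies to $\alpha$ and $F$ and gives an $L_\infty$-morphism $\Psi$. The conditions $(*_w)$ are exactly (F1) for $n=1$ and (F3) for $n\ge2$. By (F1), $\Psi^1=\iota$ on $\mathfrak t$, so $\Psi$ is a quasi-isomorphism by Lemma \ref{lem:basic}(d). \qed

\section{Twist quantization without formality}\label{sec:moyal}

We prove Theorem \ref{thm:rmat} again, over any field of characteristic zero and without \S\ref{sec:end}. Let $\pi\in(\wedge^2\m)^\h$ be the projection of $\rho(0)$. Then $j_1\pi=j_1\rho(0)$. Applying $j_1$ to \eqref{eq:cdybe} gives $j_1[\pi,\pi]=0$, that is,
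\begin{equation}\label{eq:jacobi}
\zeta([\pi\xi,\pi\eta])+\xi([\pi\eta,\pi\zeta])+\eta([\pi\zeta,\pi\xi])=0\qquad(\xi,\eta,\zeta\in\m^*),
\end{equation}
where $\pi$ is viewed as a map $\m^*\to\m$.

\begin{prop}\label{prop:moyal}
If $\pi\in(\wedge^2\m)^\h$ satisfies \eqref{eq:jacobi}, there is a Maurer--Cartan element $F=\sum_{w\ge1}\hbar^wF_w$ of $\hbar\gde[1][[\hbar]]$ with $F_1-\iota\pi\in b\gde$.
\end{prop}

This implies Theorem \ref{thm:rmat}. Indeed, $\iota\pi$ and $\iota\rho(0)$ have the same image under $j_2$, so they are cohomologous. Apply Proposition \ref{prop:gauge} to $F$ and $\alpha=\hbar\rho(\hbar\lambda)$, with $A$ the coalgebra whose dual is $\hbar\K[[\hbar]]$. Then $K=1+\Psi$ satisfies \eqref{eq:adte} and \eqref{eq:K}, and we conclude as in \S\ref{sec:main}.

\begin{proof}[Proof of Proposition \ref{prop:moyal}]
The subspace $\mathfrak n=\pi(\m^*)$ is $\h$-stable. Taking $\zeta\in\ker\pi$ in \eqref{eq:jacobi} shows that $\h\oplus\mathfrak n$ is a Lie subalgebra. Its quantum dgla is contained in $\gde$, and $\pi\in\wedge^2\mathfrak n$ still satisfies \eqref{eq:jacobi}. So we may assume that $\mathfrak n=\m$. Then $j_1\pi$ is a nondegenerate $\g$-invariant Poisson structure on $\cO$.

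Moser's proof of the formal Darboux theorem uses only the Euler homotopy, so it commutes with the linear action of $\h$. After a change of coordinates tangent to the identity, $j_1\pi$ is thus constant and $\h$ still acts linearly. In these coordinates let $\star=m\circ\exp(\hbar\alt\pi)$ be the Moyal product, and put
$$[f,g]_\hbar=\hbar^{-1}(f\star g-g\star f)=\{f,g\}+O(\hbar).$$
Recall that $[f,g]_\hbar=\{f,g\}$ when $f$ is quadratic.

Write $\ell_x=\{\mu_x,-\}$ with $\mu_x(0)=0$. Then $\mu\in\g^*\otimes\cO$, and $\mu_h$ is quadratic for $h\in\h$. The $2$-form $c=\dce\mu+\frac12\{\mu,\mu\}$ has values in $\K$, and it is closed by the Bianchi identity. We look for $\nu\in\hbar(\m^*\otimes\cO)^\h[[\hbar]]$ such that
$$\kappa(\nu):=\dce(\mu+\nu)+\tfrac12[\mu+\nu,\mu+\nu]_\hbar-c$$
vanishes. For any such $\nu$ we have $\kappa(\nu)=O(\hbar)$ and
$$\kappa(\nu)(h,x)=\ell_h\nu_x-\nu_{[h,x]}=0\quad(h\in\h),\qquad
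\dce\kappa(\nu)+[\mu+\nu,\kappa(\nu)]_\hbar=0 .$$
So the leading coefficient of $\kappa(\nu)$ is a cocycle of $\g$ with values in $\cO$ that is killed by contraction with $\h$. By Cartan's formula it lies in $C(\cO)$, and by Lemma \ref{lem:poincare} it is exact there. We can thus remove it by changing $\nu$ at the same order in $\hbar$. By induction we reach $\kappa(\nu)=0$.

Now $\theta_\hbar=[\mu+\nu,-]_\hbar$ is an action of $\g$ by derivations of the associative product $\star$. It agrees with $\theta$ on $\h$ and modulo $\hbar$. These statements say that
$$F'=(\star-m)+(\theta_\hbar-\theta)$$
is a Maurer--Cartan element of $\hbar\,C(\cD)[1][[\hbar]]$. Since $\ev F'_1=\alt\pi$, the cocycle $F'_1$ is cohomologous to $j_2\iota\pi$. Let $F$ be the image of $F'$ under a quasi-inverse of $j_2$.
\end{proof}

\section*{Concluding remarks}

Reductivity enters the proof of Theorem \ref{thm:main} in two ways. It makes $\gun$ exact in positive degree in $S\h$, which is what Proposition \ref{prop:gauge} needs. It also linearizes the action of $\h$ on $\cO$, which is what \S\S\ref{sec:space}--\ref{sec:end} need. We claim nothing in the non-reductive or modified cases.

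Like the original proof, ours relies on Kontsevich's theorem for the $L_\infty$ statement. We do not expect an elementary substitute, since Halbout \cite{Ha} recovers that theorem from a graded version of the case $\h=0$, applied to a Heisenberg Lie algebra. Section \ref{sec:moyal} shows that this depth is not needed for the existence of twists.

\appendix
\section{Standard facts on $L_\infty$-morphisms}

General references are \cite[\S4]{Ko} and \cite{KS}.

\smallskip
\noindent(A1) Let $A$ be a cocommutative dg coalgebra and $M$ a dgla. Then $\Hom(A,M)$ is a dgla with bracket $[F,G]=[\,,]\circ(F\otimes G)\circ\Delta$ and differential $F\mapsto d_MF+\partial F$, where $\partial F=-(-1)^{|F|}F\circ d_A$. If $A$ is the Chevalley--Eilenberg coalgebra, without counit, of a dgla $M'$, the Maurer--Cartan elements are the families of structure maps of the $L_\infty$-morphisms $M'\to M$.

\smallskip
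\noindent(A2) Let $A$ be as in \S\ref{sec:gauge}, and let $V\in\Hom(A_w,M)$ have degree zero. The gauge transformation
$$F\longmapsto F-\sum_{s\ge0}\frac{(\operatorname{ad}V)^s}{(s+1)!}\big(d_MV+\partial V+[F,V]\big)$$
preserves Maurer--Cartan elements. Modulo weights $>w$ it is $F\mapsto F-d_MV$.

\smallskip
\noindent(A3) Every quasi-isomorphism of dglas has a \emph{quasi-inverse}: an $L_\infty$-morphism in the opposite direction that induces the inverse map in cohomology \cite[\S4.4]{Ko}.

\smallskip
\noindent(A4) Let $\cU:M\to M'$ be an $L_\infty$-morphism of dglas, extended linearly over a finite-dimensional commutative dg algebra $\Omega$. Let $\theta\in\Omega^1\otimes M^0$ be Maurer--Cartan. Then $\theta'=\sum_{s\ge1}\frac1{s!}\cU^s(\theta,\dots,\theta)$ is Maurer--Cartan. The maps $\sum_{s\ge0}\frac1{s!}\cU^{s+n}(\theta,\dots,\theta,-,\dots,-)$ form an $L_\infty$-morphism $\Omega\otimes M\to\Omega\otimes M'$ for the differentials twisted by $[\theta,-]$ and $[\theta',-]$; see \cite{Ye}.

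\end{document}
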